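\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{\bf Examples}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\DD}{\mathsf D}
\newcommand{\vv}{\mathsf v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\numberwithin{equation}{section}

\begin{document}

\title{Elasticities of seminormal orders and of quadratic orders}
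\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The elasticity of a non-factorial ring of integers is half the Davenport constant of its class group. We extend this formula to all seminormal orders in algebraic number fields and to all quadratic orders, with no restriction on the number of primes dividing the conductor. In both cases a finite elasticity is half the largest weight of a minimal zero-sum sequence over the Picard group, where each singular prime may raise the weight of one term by an explicit amount. As a consequence, the elasticity of a quadratic order is at least that of each of its overorders.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cO$ be an order in an algebraic number field $K$, and let $\cO_K$ be the maximal order. The \emph{elasticity} $\rho(\cO)$ is the supremum of the quotients $l/k$ for which some product of $k$ atoms (irreducible elements) of $\cO$ is also a product of $l$ atoms. Orders of elasticity $1$ are called half-factorial. Carlitz \cite{Ca} proved that $\cO_K$ is half-factorial precisely when its class number is at most two. By work of Steffan, Valenza, and Narkiewicz \cite{St, Va, Na}, this is the first case of the formula
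\begin{equation} \label{classical}
\rho(\cO_K) = \tfrac12 \max \big\{ 2, \DD \big( \Pic(\cO_K) \big) \big\} \,,
\end{equation}
in which $\DD(G)$ is the Davenport constant of $G$. We are concerned with the problem of finding the counterpart of \eqref{classical} for non-maximal orders.

\smallskip
The two extreme cases are understood. Halter-Koch \cite{HK} showed in 1995 that $\rho(\cO)$ is finite if and only if there is just one prime of $\cO_K$ above each prime of $\cO$. Half-factorial orders were characterized by Geroldinger, Kainrath, and Reinhart in the seminormal case \cite[Theorem 6.2]{GKR}, and by Rago \cite{Ra} in general. Between these extremes, exact values have been available only under strong assumptions. A seminormal order of finite elasticity with $\Pic(\cO) \cong \Pic(\cO_K)$ has the same elasticity as $\cO_K$ (see \cite[Theorem 5.8]{GKR} and \cite{CM}). The results closest to ours are due to Kettinger and Moles \cite{KM1, KM2}. Using a variant of Ska{\l}ba's relative Davenport constant \cite{Sk}, they treat orders whose conductor is a prime ideal of $\cO_K$, orders whose conductor is prime in $\cO$ and principal in $\cO_K$, and quadratic orders with primary conductor. Each of these orders has a single singular prime. For quadratic orders it is also known that finite elasticities lie in $\frac12 \N$, and their distribution has been studied by Pollack and by Fan and Pollack \cite{Po, FP}.

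\smallskip
We solve the problem for all seminormal orders (these are the orders with squarefree conductor) and for all quadratic orders. The second result holds, more generally, for the orders $\Z + f\cO_K$ in fields of any degree, provided that the primes dividing $f$ have ramification indices at most two. Whenever the elasticity of one of these orders is finite, we obtain
\[
\rho(\cO) = \tfrac12 \, \DD \big( \Pic(\cO), \bw \big) \,.
\]
Here $\DD(G, \bw)$ is the largest weight of a minimal zero-sum sequence over $G$. Terms have weight one, except that each singular prime $\fp$ may mark one term $g$, which then has weight $w_\fp(g)$. The functions $w_\fp$ are given explicitly by the Picard groups and unit groups of overorders. As with \eqref{classical}, what remains is a problem on finite abelian groups only. We do not obtain a formula for arbitrary orders in fields of degree at least three.

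\smallskip
The formula also applies to the question whether passing to a larger order can increase the elasticity (see \cite{KM2} for the conjecture on intermediate orders and for a special case of it). We prove that this cannot happen in any quadratic field, and an example shows that the statement does not extend to cubic fields.

\smallskip
Section \ref{2} fixes notation, and Section \ref{3} introduces $\DD(G, \bw)$. In Section \ref{4} we prove the formula under hypotheses on the localizations of the order. The proof combines two classical devices, namely length functions \cite{AA} for the upper bound and the pairing of a zero-sum sequence with its negative \cite{Na} for the lower bound; in quadratic orders the pairing is given by conjugation (cf.\ \cite{Po}). The point is to choose the local weights so that the two bounds agree. The main results are Theorem \ref{5.1} (seminormal orders), Theorem \ref{6.2} (quadratic orders and the orders $\Z + f\cO_K$), and Theorem \ref{6.3} (monotonicity).

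\section{Preliminaries on factorizations and orders} \label{2}

We write $\N$ for the set of positive integers and $[a,b]$ for the set of integers $x$ with $a \le x \le b$. Our terminology is that of \cite{GHK}.

\smallskip
\noindent{\bf Elasticities.} Let $\cO$ be an order in a number field $K$. For $k \in \N$, let $\mathcal U_k(\cO)$ be the set of all $l \in \N$ such that some product of $k$ atoms is a product of $l$ atoms. We put $\rho_k(\cO) = \sup \mathcal U_k(\cO)$, so that $\rho(\cO) = \sup_k \rho_k(\cO)/k$.

\smallskip
\noindent{\bf Orders.} A \emph{prime} of $\cO$ is a nonzero prime ideal. A prime $\fp$ is \emph{regular} if $\cO_\fp$ is a discrete valuation domain, and \emph{singular} otherwise. There are finitely many singular primes. We call $\cO$ \emph{unibranch} if exactly one prime of $\cO_K$ lies above each prime of $\cO$. Let $\mathcal I^*(\cO)$ be the monoid of invertible integral ideals of $\cO$. We use the following known facts.
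\begin{enumerate}
\item[{\bf (F1)}] Taking local generators gives an isomorphism from $\mathcal I^*(\cO)$ onto the coproduct of the monoids $(\cO_\fp \setminus \{0\})/\cO_\fp^\times$. It identifies $\Pic(\cO)$ with the cokernel of $K^\times \to \bigoplus_\fp K^\times/\cO_\fp^\times$ (\cite[Proposition 5.3]{GKR}, \cite[Chapter I, \S 12]{Ne}).

\item[{\bf (F2)}] $\Pic(\cO)$ is finite, and each class contains infinitely many regular primes (\cite[Section 2.11]{GHK}).

\item[{\bf (F3)}] $\rho(\cO)$ is finite if and only if $\cO$ is unibranch (\cite[Corollary 4]{HK}).
\end{enumerate}
The group $\Pic(\cO)$ is written additively. For $t \in K^\times$, let $\langle t \rangle_\fp$ be the invertible fractional ideal which is generated by $t$ at $\fp$ and is trivial at all other primes, and let $[t]_\fp \in \Pic(\cO)$ be its class. By (F1), the atoms of $\mathcal I^*(\cO)$ are the ideals $\langle t \rangle_\fp$ where $t$ is an atom of $\cO_\fp$. A nonzero nonunit $u \in \cO$ is an atom if and only if $\cO$ and $u\cO$ are the only principal divisors of $u\cO$ in $\mathcal I^*(\cO)$.

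Suppose that $\cO$ is unibranch. Then so are its overorders, and we identify their primes with those of $\cO$. The maximal ideal of $\cO_\fp$ is denoted by $\fm_\fp$. The integral closure $V_\fp$ of $\cO_\fp$ is a discrete valuation domain, with normalized valuation $\vv_\fp$. All elements of sufficiently large valuation lie in $\cO_\fp$, and hence $V_\fp^\times/\cO_\fp^\times$ is finite.

\begin{lemma} \label{2.1}
Let $\cO \subset \cO'$ be unibranch orders and let $\fp$ be a prime such that $\cO_\fq = \cO'_\fq$ for all $\fq \ne \fp$.
\begin{enumerate}
\item The natural map $\Pic(\cO) \to \Pic(\cO')$ is surjective with kernel $\{ [\ve]_\fp \mid \ve \in (\cO'_\fp)^\times \}$. It maps each class $[t]_\fq$ to the class $[t]_\fq$ formed with respect to $\cO'$.

\item If $\ve \in (\cO'_\fp)^\times$, then $[\ve]_\fp = 0$ in $\Pic(\cO)$ if and only if $\ve \in (\cO')^\times \cO_\fp^\times$.
\end{enumerate}
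\end{lemma}

\begin{proof}
1. This follows by applying (F1) to both orders.

2. We have $[\ve]_\fp = 0$ if and only if some $a \in \ve \cO_\fp^\times$ is a unit of $\cO_\fq$ for all $\fq \ne \fp$. An element $a \in \ve \cO_\fp^\times \subset (\cO'_\fp)^\times$ has this property if and only if it is a unit of $\cO'$.
\end{proof}

The next lemma is the usual estimate by a length function (cf.\ \cite{AA}).

\begin{lemma} \label{2.2}
Let $\lambda \colon \mathcal I^*(\cO) \to (\R_{\ge 0}, +)$ be a homomorphism and let $M \in \R$ be such that $2 \le \lambda(u\cO) \le M$ for all atoms $u$ of $\cO$. Then $\rho_k(\cO) \le kM/2$ for all $k \in \N$, and every nonzero $a \in \cO$ with $\lambda(a\cO) = 2$ is an atom.
\end{lemma}

\begin{proof}
If $a$ is a product of $k$ atoms and also of $l$ atoms, then $2l \le \lambda(a\cO) \le kM$. Both assertions follow.
\end{proof}

\section{Zero-sum sequences with marked terms} \label{3}

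Let $G$ be a finite abelian group. A \emph{minimal zero-sum sequence} over $G$ is a nonempty finite sequence $U = g_1 \cdot \ldots \cdot g_l$ of elements of $G$ which has sum zero and has no nonempty proper subsequence with sum zero. The \emph{Davenport constant} $\DD(G)$ is the largest length $l$ of such a sequence.

Let $\bw = (w_i)_{i \in I}$ be a finite family of maps $w_i \colon G \to \R_{\ge 1}$. A \emph{marking} of $U$ is an injective map $\mu \colon J \to I$, defined on a possibly empty set $J \subset [1,l]$. The \emph{weight} of $(U, \mu)$ is
\[
l - |J| + \sum_{j \in J} w_{\mu(j)}(g_j) \,.
\]
We define $\DD(G, \bw)$ to be the maximum of $2$ and of the weights of all marked minimal zero-sum sequences over $G$.

If $\cG = (G_i)_{i \in I}$ is a family of subgroups of $G$, then we set $\DD(G, \cG) = \DD(G, \bw)$, where $w_i$ takes the value $2$ on $G_i$ and the value $1$ elsewhere. Thus, for $|G| > 1$, the constant $\DD(G, \cG)$ is the largest value of $l + s$ for which there are a minimal zero-sum sequence $g_1 \cdot \ldots \cdot g_l$ and distinct indices $i_1, \ldots, i_s \in I$, with $s \in [0,l]$, such that $g_j \in G_{i_j}$ for all $j \in [1,s]$.

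\begin{lemma} \label{3.1}
Let $\tau \colon G \to G'$ be an epimorphism of finite abelian groups, and let $\bw = (w_i)_{i \in I}$ and $\bw' = (w'_i)_{i \in I'}$ be families as above on $G$ and $G'$, where $I' \subset I$. Suppose that for all $i \in I'$ and $g' \in G'$ there is some $g \in \tau^{-1}(g')$ with $w_i(g) \ge w'_i(g')$. Then $\DD(G', \bw') \le \DD(G, \bw)$.
\end{lemma}

\begin{proof}
Let $(U', \mu)$ be a marked minimal zero-sum sequence over $G'$. We lift its terms to $G$ in such a way that no marked term loses weight. The resulting sequence $S$ has no nonempty proper subsequence with sum zero, since $U'$ has none. If $S$ has sum zero, we set $U = S$. Otherwise we obtain $U$ by appending to $S$ the negative of its sum. In both cases $U$ is a minimal zero-sum sequence, and the weight of $(U, \mu)$ is at least that of $(U', \mu)$.
\end{proof}

In the next proof we use Olson's theorem \cite{Ol}, which states that a $p$-group $C_{n_1} \oplus \ldots \oplus C_{n_r}$ has Davenport constant $1 + \sum_{\nu} (n_\nu - 1)$, as well as his group algebra argument.

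\begin{proposition} \label{3.2}
Let $|G| > 1$, and let $\cG = (G_i)_{i \in I}$ be a finite family of subgroups of $G$.
\begin{enumerate}
\item $\DD(G) \le \DD(G, \cG) \le \DD(G) + \min\{|I|, \DD(G)\}$.

\item Let $G$ be a $p$-group, and let $s$ be the number of $i \in I$ with $G_i \not\subset pG$. Then
\[
\DD(G) + \min\{s, 1\} \le \DD(G, \cG) \le \DD(G) + \min\{s, \DD(G)\} \,.
\]
If $G$ is cyclic, then equality holds on the right.
\end{enumerate}
\end{proposition}

\begin{proof}
1. This is immediate from the definition.

\smallskip
2. Let $e_1, \ldots, e_r$ be a basis of $G$, with orders $n_1, \ldots, n_r > 1$, and set $d = \sum_\nu (n_\nu - 1) = \DD(G) - 1$. Let $U$ be a minimal zero-sum sequence of length $l$, and suppose that exactly $a$ of its terms lie in $pG$. Every marking of $U$ has weight at most $l + a + \min\{s, l\}$. For the upper bound it is therefore enough to show that $l + a \le d + 1$.

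\smallskip
\noindent CASE 1: \ $a = l$.

Then $2l \le 2\DD(pG) \le 2 + \sum_\nu (n_\nu - 2) \le d + 1$.

\smallskip
\noindent CASE 2: \ $a < l$.

The augmentation ideal $\mathfrak I$ of the group algebra $\F_p[G]$ is generated by the elements $1 - X^{e_\nu}$, and $(1 - X^{e_\nu})^{n_\nu} = 0$. Hence $\mathfrak I^{d+1} = 0$. Moreover, $1 - X^{ph} = (1 - X^h)^p \in \mathfrak I^2$ for all $h \in G$. Remove from $U$ one term outside $pG$, and form the product of the elements $1 - X^g$ over the remaining terms $g$. This product lies in $\mathfrak I^{l-1+a}$, and its coefficient at $X^0$ is $1$. Thus $l - 1 + a \le d$.

\smallskip
For the lower bound, let $g \in G_i \setminus pG$. After renumbering, the coefficient of $e_1$ in $g$ is prime to $p$. Then $g^{n_1 - 1} \prod_{\nu \ge 2} e_\nu^{n_\nu - 1}$ has no nonempty subsequence with sum zero. Appending the negative of its sum and marking one term $g$ by $i$, we obtain the weight $\DD(G) + 1$. If $G$ is cyclic, then $s$ of the subgroups are equal to $G$, and we use them to mark $\min\{s, n_1\}$ terms of $e_1^{n_1}$.
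\end{proof}

\section{From local weights to the elasticity} \label{4}

In this section $\cO$ is a unibranch order and $G = \Pic(\cO)$. We say that a prime $\fp$ of $\cO$ has
\begin{itemize}
\item \emph{type} I if $\vv_\fp(t) = 1$ and $[t]_\fp \ne 0$ for every atom $t$ of $\cO_\fp$;

\smallskip
\item \emph{type} II if the following two conditions hold:
\begin{enumerate}
\item[(a)] there is some $x_\fp \in \fm_\fp$ with $\fm_\fp^2 = x_\fp \fm_\fp$ and $[x_\fp]_\fp = 0$;
\item[(b)] for every atom $t$ of $\cO_\fp$ there is an atom $t'$ of $\cO_\fp$ with $\vv_\fp(t') = \vv_\fp(t)$ and $[t']_\fp = -[t]_\fp$.
\end{enumerate}
\end{itemize}
The equation in (a) shows that $x_\fp$ has the smallest valuation among the elements of $\fm_\fp$. Hence it is an atom, and the two types exclude each other. A regular prime has type II if it is principal, and type I otherwise. For $t \in K^\times$ we set
\[
\lambda_\fp(t) =
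\begin{cases}
\vv_\fp(t) & \text{if $\fp$ has type I}, \\
2\vv_\fp(t)/\vv_\fp(x_\fp) & \text{if $\fp$ has type II}.
\end{cases}
\]
Let $I$ be the set of singular primes of type II. We define $\bw = (w_\fp)_{\fp \in I}$ by
\begin{equation} \label{weights}
w_\fp(g) = \max \Big( \{1\} \cup \big\{ \lambda_\fp(t) \bigm| t \text{ is an atom of } \cO_\fp \text{ with } [t]_\fp = g \big\} \Big) \quad \text{for } g \in G \,.
\end{equation}

\begin{theorem} \label{4.1}
Suppose that every singular prime of $\cO$ has type {\rm I} or type {\rm II}, and set $D = \DD(G, \bw)$.
\begin{enumerate}
\item $\rho(\cO) = D/2$.

\item Suppose that, for all $\fp \in I$, the atoms $t'$ in {\rm (b)} can be chosen such that $tt'$ is a power of $x_\fp$. Then $D \in \N$ and, for all $k \in \N$,
\begin{equation} \label{rhok}
\rho_{2k}(\cO) = kD \qquad \text{and} \qquad kD + 1 \le \rho_{2k+1}(\cO) \le kD + \lfloor D/2 \rfloor \,.
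\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By (F1), there is a homomorphism $\lambda \colon \mathcal I^*(\cO) \to \R_{\ge 0}$ with $\lambda(\langle t \rangle_\fp) = \lambda_\fp(t)$ for all $\fp$ and all nonzero $t \in \cO_\fp$. We prove two assertions.

\begin{enumerate}
\item[{\bf A1.}] Every atom $u$ of $\cO$ satisfies $2 \le \lambda(u\cO) \le D$.

\smallskip
\item[{\bf A2.}] There are atoms $u, u'$ of $\cO$ and some $N \in \N$ such that $(uu')^N$ is a product of $ND$ atoms. Under the hypothesis of 2., we can take $N = 1$.
\end{enumerate}

\smallskip
\noindent{\it Proof of} {\bf A1}. Write $u\cO = \langle t_1 \rangle_{\fp_1} \cdot \ldots \cdot \langle t_l \rangle_{\fp_l}$, where $t_j$ is an atom of $\cO_{\fp_j}$, and set $g_j = [t_j]_{\fp_j}$. Since $u$ is an atom, $U = g_1 \cdot \ldots \cdot g_l$ is a minimal zero-sum sequence. A factor contributes $1$ to $\lambda(u\cO)$ if its prime has type I, and at least $2$ if its prime has type II. If $l = 1$, then $g_1 = 0$, so that $\fp_1$ has type II. Thus $\lambda(u\cO) \ge 2$ in all cases.

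If some $\fp_j$ is regular of type II, then $g_j = 0$, whence $l = 1$ and $\lambda(u\cO) = 2 \le D$. So we may suppose that every $\fp_j$ of type II lies in $I$. Assume that $\fp_i = \fp_j = \fp \in I$ for some $i \ne j$. Then $t_i t_j \in \fm_\fp^2 = x_\fp \fm_\fp$. Hence the principal ideal $\langle x_\fp \rangle_\fp$ is a proper divisor of $u\cO$, a contradiction. It follows that $j \mapsto \fp_j$, defined on $\{ j \mid \fp_j \in I \}$, is a marking of $U$. By \eqref{weights}, its weight is at least $\lambda(u\cO)$. This proves {\bf A1}.

\smallskip
\noindent{\it Proof of} {\bf A2}. If $D = 2$, then any two atoms will do. Let $D > 2$, and let $U = g_1 \cdot \ldots \cdot g_l$ be a minimal zero-sum sequence with a marking $\mu \colon J \to I$ of weight $D$. Shrinking $J$, we may suppose that $w_{\mu(j)}(g_j) > 1$ for all $j \in J$. If $l = 1$, then $J = \{1\}$ because $D > 2$. Hence $g_j \ne 0$ for all $j \notin J$.

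For $j \in J$ and $\fp = \mu(j)$, choose an atom $t_j$ of $\cO_\fp$ with $[t_j]_\fp = g_j$ and $\lambda_\fp(t_j) = w_\fp(g_j)$. Let $t'_j$ be as in (b), and set $\fa_j = \langle t_j \rangle_\fp$ and $\fa'_j = \langle t'_j \rangle_\fp$. For $j \notin J$, use (F2) to choose regular primes $\fa_j \in g_j$ and $\fa'_j \in -g_j$, all of them distinct. The ideals $\fa_1, \ldots, \fa_l$ are atoms of $\mathcal I^*(\cO)$ belonging to pairwise distinct primes. By (F1), the only divisors of their product are its subproducts. Since $U$ is a minimal zero-sum sequence, we get $\fa_1 \cdot \ldots \cdot \fa_l = u\cO$ for an atom $u$. In the same way, $\fa'_1 \cdot \ldots \cdot \fa'_l = u'\cO$ for an atom $u'$.

Let $N$ be a common multiple of the numbers $\vv_\fp(x_\fp) \, |V_\fp^\times/\cO_\fp^\times|$ for $\fp \in I$. If $j \in J$ and $\fp = \mu(j)$, then $(t_j t'_j)^{\vv_\fp(x_\fp)} x_\fp^{-2\vv_\fp(t_j)} \in V_\fp^\times$, and therefore
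\[
(\fa_j \fa'_j)^N = \langle x_\fp \rangle_\fp^{\,N w_\fp(g_j)} \,.
\]
Under the hypothesis of 2., this already holds for $N = 1$, by a comparison of valuations. The ideals $\langle x_\fp \rangle_\fp$, and the ideals $\fa_j \fa'_j$ with $j \notin J$, are principal, and $\lambda$ takes the value $2$ on them. By {\bf A1} and Lemma \ref{2.2}, they are generated by atoms. Thus $(uu')^N$ is a product of
\[
N \Big( l - |J| + \sum_{j \in J} w_{\mu(j)}(g_j) \Big) = ND
\]
atoms. This proves {\bf A2}.

\smallskip
By {\bf A1} and Lemma \ref{2.2}, we have $\rho_k(\cO) \le kD/2$ for all $k \in \N$. By {\bf A2}, we have $\rho_{2Nk}(\cO) \ge NkD$. Together with $\rho_{2k+1}(\cO) \ge \rho_{2k}(\cO) + 1$, these inequalities give both statements.
\end{proof}

\section{Seminormal orders} \label{5}

A domain is \emph{seminormal} if it contains every element $y$ of its quotient field for which it contains $y^n$ for all sufficiently large $n$. This property passes to localizations. In view of (F3), only unibranch orders need to be considered.

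Let $\cO$ be a unibranch order and let $\fp$ be a singular prime. We denote by $\cO(\fp)$ the order obtained by normalizing $\cO$ at $\fp$. Thus $\cO(\fp)_\fp = V_\fp$ and $\cO(\fp)_\fq = \cO_\fq$ for all $\fq \ne \fp$.

\begin{theorem}[\bf Elasticity of seminormal orders] \label{5.1}
Let $\cO \ne \cO_K$ be a seminormal unibranch order and $G = \Pic(\cO)$. Let $I$ be the set of singular primes $\fp$ such that the prime of $\cO(\fp)$ above $\fp$ is principal. For $\fp \in I$, let
\[
G_\fp = \Ker \big( \Pic(\cO) \to \Pic(\cO(\fp)) \big) \,, \qquad \text{and set} \quad D = \DD \big( G, (G_\fp)_{\fp \in I} \big) \,.
\]
Then $\rho(\cO) = D/2$. Moreover, \eqref{rhok} holds for all $k \in \N$, and $\mathcal U_2(\cO) = [2, D]$.
\end{theorem}

\begin{proof}
Let $\fp$ be a singular prime. If $\vv_\fp(y) > 0$, then all large powers of $y$ lie in $\cO_\fp$, and hence $y \in \cO_\fp$. So $\fm_\fp$ is the maximal ideal of $V_\fp$, and the atoms of $\cO_\fp$ are the elements of $K$ of valuation one (this is the rank one case of the description of seminormal finitely primary monoids in \cite[Section 3]{GKR}). By Lemma \ref{2.1}.1, the classes of these atoms form the full preimage in $G$ of the class of the prime of $\cO(\fp)$ above $\fp$.

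If $\fp \notin I$, then this preimage does not contain $0$, and $\fp$ has type I. If $\fp \in I$, then the preimage equals $G_\fp$. We choose an atom $x_\fp$ with $[x_\fp]_\fp = 0$. Then $\fm_\fp = x_\fp V_\fp$, which gives (a), and (b) holds with $t' = x_\fp^2 t^{-1}$. Hence $\fp$ has type II, and $w_\fp$ takes the value $2$ on $G_\fp$ and the value $1$ elsewhere.

Now both parts of Theorem \ref{4.1} apply. By \cite[Theorem 5.8.2]{GKR}, the sets $\mathcal U_k(\cO)$, for $k \ge 2$, are intervals whenever $\cO$ is a non-maximal seminormal unibranch order. Since $\min \mathcal U_2(\cO) = 2$ and $\rho_2(\cO) = D$, the last assertion follows.
\end{proof}

\begin{corollary} \label{5.2}
Let all notation be as in Theorem \ref{5.1}, and suppose that $|G| > 1$.
\begin{enumerate}
\item $\DD(G) \le 2\rho(\cO) \le \DD(G) + \min\{|I|, \DD(G)\}$.

\item If $G$ is a $p$-group, then $\rho(\cO) = \DD(G)/2$ if and only if $G_\fp \subset pG$ for all $\fp \in I$.

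\item Let $G$ be cyclic of prime power order $n$, and let $s$ be the number of singular primes $\fp$ for which $\Pic(\cO(\fp))$ is trivial. Then $\rho(\cO) = (n + \min\{s, n\})/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem \ref{5.1} with Proposition \ref{3.2}. For 3., note that $\Pic(\cO(\fp))$ is trivial if and only if $\fp \in I$ and $G_\fp = G$.
\end{proof}

\begin{examples} \label{5.3}~

1. Suppose that the conductor of $\cO$ is a prime ideal $\mathfrak P$ of $\cO_K$. Then there is one singular prime $\fp$, and $\cO(\fp) = \cO_K$. If $\mathfrak P$ is not principal, then $\rho(\cO) = \DD(G)/2$. If $\mathfrak P$ is principal, then $2\rho(\cO) = \max\{\DD(G), l + 1\}$, where $l$ is the largest length of a minimal zero-sum sequence with a term in $G_\fp$. This is the theorem of Kettinger and Moles \cite{KM1}, in the form given in \cite[Section 3]{KM2}.

\smallskip
2. Let $\cO = \Z[21i]$. The primes $3$ and $7$ are inert in $\Z[i]$, so both singular primes lie in $I$. The group $G$ is the quotient of $\F_9^\times/\F_3^\times \times \F_{49}^\times/\F_7^\times \cong C_4 \oplus C_8$ by the image of $i$. If $a$ and $b$ are the images of generators of the two factors, then $G = \langle a - 2b \rangle \oplus \langle b \rangle \cong C_2 \oplus C_8$, and the two subgroups $G_\fp$ are $\langle a \rangle$ and $\langle b \rangle$. The sequence $b^7 \cdot a \cdot (b - a)$ is a minimal zero-sum sequence of length $\DD(G) = 9$, and each of the two subgroups can mark one of its terms. Hence $\rho(\cO) = 11/2$.
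\end{examples}

\section{Quadratic orders and the orders $\Z + f\cO_K$} \label{6}

Let $K \ne \Q$, and set $\cO_f = \Z + f\cO_K$ for $f \in \N$. If $K$ is quadratic, then these are all the orders of $K$, and $\cO_f \subset \cO_{f'}$ if and only if $f'$ divides $f$. We first describe the atoms of the localizations.

\begin{lemma} \label{6.1}
Let $p$ be a prime number and let $V \supset \Z_{(p)}$ be a discrete valuation domain with normalized valuation $\vv$, where $e = \vv(p) \in \{1,2\}$. Let $k \in \N$, set $A_j = \Z_{(p)} + p^{k-j}V$ for $j \in [0,k]$, and let $\fm$ be the maximal ideal of $A_0$.
\begin{enumerate}
\item $\fm^2 = p\fm$, and the set of atoms of $A_0$ is $pA_1 \setminus p^2A_1$.

\item The atoms of $A_0$ are the elements of $pA_1^\times$, the elements of $p^j(A_j^\times \setminus A_{j-1}^\times)$ for $j \in [2,k]$, and, if $e = 2$, the elements of $V$ of valuation $2k+1$.

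\item If $t$ is an atom of $A_0$, then so is $p^{2\vv(t)/e} \, t^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $A_j$ is a local ring with $A_j^\times = A_j \cap V^\times$, and $A_k = V$.

\smallskip
1. We have $\fm = pA_1$, and hence $\fm^2 = p^2A_1 = p\fm$. The elements of $\fm \setminus \fm^2$ are atoms, and those of $p\fm$ are not.

\smallskip
2. Let $t = a + p^k y$ with $a \in \Z_{(p)}$ and $y \in V$. If $\vv(t) < ke$, then $\vv(t) = \vv(a) = je$ for some $j < k$, and $p^{-j}t \in A_j^\times$. It follows that the elements of $A_0$ of valuation at most $ke$ form the union of the sets $p^jA_j^\times$ for $j \in [0,k]$. Consequently, for $j \in [1,k]$ and $\ve \in A_j^\times$, we have $p^j\ve \in p\fm$ if and only if $j \ge 2$ and $\ve \in A_{j-1}^\times$.

Every element of valuation at least $(k+1)e$ lies in $p\fm$. There remains the case where $e = 2$ and $\vv(t) = 2k+1$. Then $t \in \fm$, but $p^{-1}t \notin A_0$ because its valuation is odd and less than $2k$. So $t$ is an atom.

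\smallskip
3. The given map preserves valuations and sends $p^j\ve$ to $p^j\ve^{-1}$ for $\ve \in V^\times$. Thus it preserves each of the sets listed in 2.
\end{proof}

Let $p$ be a prime divisor of $f$. Since $(f\cO_K)^2 \subset p\cO_f$ and $\cO_f/f\cO_K \cong \Z/f\Z$, there is exactly one prime of $\cO_f$ above $p$. These primes are the singular primes of $\cO_f$, and we index them by $p$. By (F3), $\rho(\cO_f)$ is infinite unless, for each $p \mid f$, there is only one prime of $\cO_K$ above $p$. Hence the next theorem covers all quadratic orders of finite elasticity.

\begin{theorem}[\bf Elasticity of the orders $\cO_f$] \label{6.2}
Let $f \in \N$ and $G = \Pic(\cO_f)$. Suppose that, for each prime $p \mid f$, the ideal $p\cO_K$ is a prime ideal or the square of a prime ideal. If $p^k$ is the exact power of $p$ dividing $f$, set
\[
G_{p,j} = \Ker \big( \Pic(\cO_f) \to \Pic(\cO_{f/p^j}) \big) \quad \text{for } j \in [1,k] \,,
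\]
and define $w_p(g)$, for $g \in G$, by the first of the following rules that applies.
\begin{enumerate}
\item[(i)] If $p$ is ramified and the image of $g$ in $\Pic(\cO_{f/p^k})$ is the class of the prime above $p$, then $w_p(g) = 2k+1$.

\item[(ii)] If $g \in G_{p,k}$, then $w_p(g) = 2 \min \big\{ j \in [1,k] \bigm| g \in G_{p,j} \text{ and } \cO_{f/p^j}^\times = \cO_{f/p^k}^\times \big\}$.

\item[(iii)] In all other cases, $w_p(g) = 1$.
\end{enumerate}
Set $D = \DD \big( G, (w_p)_{p \mid f} \big)$. Then $\rho(\cO_f) = D/2$, and \eqref{rhok} holds for $\cO_f$.
\end{theorem}

\begin{proof}
Let $p$ and $k$ be as in the statement, and let $\fp$ be the prime of $\cO_f$ above $p$. We use Lemma \ref{6.1} with $V = V_\fp$. Then $A_j$ is the localization of $\cO_{f/p^j}$ at $\fp$, and $\cO_{f/p^j}$ agrees with $\cO_f$ at all other primes. Since $\langle p \rangle_\fp = p\cO_f$, we have $[p]_\fp = 0$. By Lemma \ref{6.1}, the prime $\fp$ has type II, with
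\[
x_\fp = p \,, \qquad \lambda_\fp = 2\vv_\fp/e \,, \qquad \text{and} \qquad t' = p^{\lambda_\fp(t)} t^{-1} \,.
\]
Thus both parts of Theorem \ref{4.1} apply, and it remains to show that $w_p$ is the function \eqref{weights}.

If $e = 2$, then the atoms of valuation $2k+1$ have weight $2k+1$, which exceeds the weight of every other atom. By Lemma \ref{2.1}.1, their classes are precisely the elements $g$ described in (i).

By Lemma \ref{6.1}.2, the other atoms are the elements $p^{j(\ve)}\ve$, where $\ve \in V^\times$ and $j(\ve)$ is the least $j \in [1,k]$ with $\ve \in A_j^\times$. Such an atom has weight $2j(\ve)$ and class $[\ve]_\fp \in G_{p,k}$. Let $g \in G_{p,k}$. By Lemma \ref{2.1}, the set $F = \{ \ve \in V^\times \mid [\ve]_\fp = g \}$ is a coset of $E = \cO_{f/p^k}^\times A_0^\times$. The largest value of $j(\ve)$ on $F$ is the least $j \in [1,k]$ with $F \subset A_j^\times$. This inclusion holds if and only if $F$ meets $A_j^\times$ and $E \subset A_j^\times$. The first condition says that $g \in G_{p,j}$, by Lemma \ref{2.1}.1. Since $\cO_{f/p^j} = \cO_{f/p^k} \cap A_j$, the second says that $\cO_{f/p^j}^\times = \cO_{f/p^k}^\times$. This gives (ii). No atom has a class outside those covered by (i) and (ii), which gives (iii).
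\end{proof}

\begin{theorem}[\bf Monotonicity] \label{6.3}
Let $f \in \N$ be such that every prime of $\cO_K$ dividing $f$ has ramification index at most two. Then $\rho(\cO_{f'}) \le \rho(\cO_f)$ for every divisor $f'$ of $f$. In particular, if $\cO \subset \cO'$ are orders in a quadratic number field, then $\rho(\cO') \le \rho(\cO)$.
\end{theorem}

\begin{proof}
We may suppose that $\rho(\cO_f)$ is finite and, by induction, that $f = pf'$ for a prime $p$. Then Theorem \ref{6.2} applies to both orders. Let $\bw$ and $\bw'$ be the families \eqref{weights} attached to $\cO_f$ and $\cO_{f'}$, and let $\tau \colon \Pic(\cO_f) \to \Pic(\cO_{f'})$ be the natural epimorphism. It suffices to verify the hypothesis of Lemma \ref{3.1}.

Let $q$ be a prime divisor of $f'$, let $\fq$ be the prime above $q$, and let $g' \in \Pic(\cO_{f'})$. If $w'_q(g') = 1$, then every preimage of $g'$ has the required property. Otherwise there is an atom $t$ of $(\cO_{f'})_\fq$ with class $g'$ and $\lambda_\fq(t) = w'_q(g')$. The function $\lambda_\fq$ is the same for both orders.

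\smallskip
\noindent CASE 1: \ $q \ne p$.

Then $t$ is an atom of $(\cO_f)_\fq = (\cO_{f'})_\fq$. Its class $g \in \Pic(\cO_f)$ satisfies $\tau(g) = g'$ and $w_q(g) \ge w'_q(g')$.

\smallskip
\noindent CASE 2: \ $q = p$.

In the notation of Lemma \ref{6.1}, the two localizations are $A_0$ and $A_1$, and $t$ is an atom of $A_1$. If $t \in pA_1$, then $t \in pA_1^\times$, and $t$ is an atom of $A_0$. If $t \notin pA_1$, then $pt$ is an atom of $A_0$ by Lemma \ref{6.1}.1. In either case we have found an atom of $A_0$ of weight at least $\lambda_\fq(t)$. As $[p]_\fq = 0$, its class is mapped to $g'$ by $\tau$.
\end{proof}

The first of the following examples illustrates Theorem \ref{6.2}. The second shows that the last statement of Theorem \ref{6.3} is special to degree two.

\begin{examples} \label{6.4}~

1. Let $K = \Q(i)$ and $f = 6$. Then $G$ is cyclic of order four, $\Pic(\cO_2)$ is trivial, and $\Pic(\cO_3)$ has order two and is generated by the prime above $2$. Hence $w_3 = 2$ on all of $G$, and $w_2$ takes its largest value $3$ at the generators of $G$. If $g$ is a generator, then $g^4$ has a marking of weight $3 + 2 + 1 + 1$, and no larger weight is possible because $\DD(G) = 4$. Thus $\rho(\Z[6i]) = 7/2$. This value is attained by the equation $(6 + 42i)(6 - 42i) = 2^3 \cdot 3^2 \cdot 5^2$.

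\smallskip
2. Let $K = \Q(\theta)$ with $\theta^3 = \theta + 1$. This is the cubic field of discriminant $-23$. Its maximal order is $\Z[\theta]$, its class number is one, and its unit group is generated by $-1$ and $\theta$. We have
\begin{align*}
X^3 - X - 1 &\equiv (X + 3)(X^2 - 3X + 8) \pmod{25} \,, \\
X^3 - X - 1 &\equiv (X + 2)(X^2 - 2X + 3) \pmod{7} \,,
\end{align*}
and the quadratic factors are irreducible modulo $5$ and modulo $7$, respectively. Let $\mathfrak P$ and $\mathfrak Q$ be the corresponding primes of degree two. For $k \ge 3$, consider the unibranch orders
\[
\cO = \Z + \mathfrak P^k \mathfrak Q \ \subset \ \cO' = \Z + \mathfrak P^k \,.
\]
We show that $\rho(\cO) \le k/2 + 1 < k = \rho(\cO')$.

Let $\fp$ and $\fq$ be the primes below $\mathfrak P$ and $\mathfrak Q$. Then $\cO_\fp = \cO'_\fp = \Z_{(5)} + 5^kV_\fp$ and $\cO_\fq = \Z_{(7)} + 7V_\fq$. The groups $\Gamma_\fp = V_\fp^\times/\cO_\fp^\times$ and $\Gamma_\fq = V_\fq^\times/\cO_\fq^\times$ have orders $6 \cdot 5^{k-1}$ and $8$. By (F1),
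\[
\Pic(\cO') \cong \Gamma_\fp/\langle \theta \rangle \qquad \text{and} \qquad \Pic(\cO) \cong (\Gamma_\fp \times \Gamma_\fq)/\langle (\theta, \theta) \rangle \,.
\]
Modulo $25V_\fp$ we have $\theta^2 \equiv 3\theta - 8$, \ $\theta^3 = \theta + 1$, and $\theta^6 \equiv 5\theta - 7$. Hence $\theta$ has order $6$ in $\F_{25}^\times/\F_5^\times$, and $\theta^6 = -7(1 + 5\eta)$ with $\eta \in V_\fp \setminus (\Z_{(5)} + 5V_\fp)$. Since $(1 + 5\eta)^{5^j} \equiv 1 + 5^{j+1}\eta$ modulo $5^{j+2}V_\fp$ for all $j \ge 0$, the element $\theta^6$ has order $5^{k-1}$ in $\Gamma_\fp$. So $\theta$ generates $\Gamma_\fp$, and $\Pic(\cO')$ is trivial. By Lemma \ref{6.1}, the only singular prime of $\cO'$ has type II with $w_\fp(0) = 2k$. Theorem \ref{4.1} gives $\rho(\cO') = k$.

Let $\chi_\fp$ and $\chi_\fq$ be the characters of $\Gamma_\fp$ and $\Gamma_\fq$ induced by the quadratic characters of $\F_{25}$ and $\F_{49}$. For $a \in \Z$, their values at $a - \theta$ are the Legendre symbols of the two quadratic factors evaluated at $a$. With $\alpha = 2 - \theta$, this yields
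\[
\chi_\fp(\theta) = \chi_\fq(\theta) = -1 \,, \qquad \chi_\fp(\alpha) = 1 \,, \qquad \chi_\fq(\alpha) = -1 \,.
\]
Thus $\theta$ generates the cyclic group $\Gamma_\fq$, the group $\Pic(\cO)$ has order two, and its nontrivial character is $\chi_\fp\chi_\fq$. As $\alpha$ has norm $5$, the element $5/\alpha$ generates $\mathfrak P$. Therefore $[5]_\fp = [\alpha]_\fp + [\alpha]_\fq \ne 0$. Every element of $\cO_\fp$ of valuation one has the form $5\ve$, where $\ve$ is a unit of $\Z_{(5)} + 5^{k-1}V_\fp$. Since $\chi_\fp(\ve) = 1$, its class is nonzero.

Define $\lambda \colon \mathcal I^*(\cO) \to \R_{\ge 0}$ by $\vv_\fp$ at $\fp$, by $2\vv_\fq$ at $\fq$, and as in Section \ref{4} at the regular primes. Let $u$ be an atom of $\cO$. No ideal of weight one is principal, and hence $\lambda(u\cO) \ge 2$. Since $|\Pic(\cO)| = 2$, the ideal $u\cO$ is a product of at most two atoms of $\mathcal I^*(\cO)$. Such an atom has weight at most $k$ if it belongs to $\fp$, and at most $2$ otherwise. So $\lambda(u\cO) > k + 2$ would force $u\cO = \langle t \rangle_\fp$ with $\vv_\fp(t) > k + 2$. But then the principal ideal $\langle 25 \rangle_\fp$ would be a proper divisor of $u\cO$. Thus $\lambda(u\cO) \le k + 2$, and Lemma \ref{2.2} gives $\rho(\cO) \le k/2 + 1$.
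\end{examples}

\begin{thebibliography}{99}

\bibitem{AA}
D.~D. Anderson and D.~F. Anderson, \emph{Elasticity of factorizations in integral domains}, J. Pure Appl. Algebra \textbf{80} (1992), 217--235.

\bibitem{Ca}
L.~Carlitz, \emph{A characterization of algebraic number fields with class number two}, Proc. Amer. Math. Soc. \textbf{11} (1960), 391--392.

\bibitem{CM}
J.~Coykendall and G.~Moles, \emph{Elasticity in orders of an algebraic number field with radical conductor ideal and their rings of formal power series}, arXiv:2505.01668.

\bibitem{FP}
S.~Fan and P.~Pollack, \emph{The typical elasticity of a quadratic order}, preprint, 2025.

\bibitem{GHK}
A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{GKR}
A.~Geroldinger, F.~Kainrath, and A.~Reinhart, \emph{Arithmetic of seminormal weakly Krull monoids and domains}, J. Algebra \textbf{444} (2015), 201--245; arXiv:1508.00710.

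\bibitem{HK}
F.~Halter-Koch, \emph{Elasticity of factorizations in atomic monoids and integral domains}, J. Th\'eor. Nombres Bordeaux \textbf{7} (1995), 367--385.

\bibitem{KM1}
J.~Kettinger and G.~Moles, \emph{Elasticity of orders with prime conductor}, preprint, 2025.

\bibitem{KM2}
J.~Kettinger and G.~Moles, \emph{Elasticity of orders from the $S$-relative Davenport constant: an arithmetic application of a number-theoretic investigation}, arXiv:2605.17595.

\bibitem{Na}
W.~Narkiewicz, \emph{A note on elasticity of factorizations}, J. Number Theory \textbf{51} (1995), 46--47.

\bibitem{Ne}
J.~Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.

\bibitem{Ol}
J.~E. Olson, \emph{A combinatorial problem on finite abelian groups I}, J. Number Theory \textbf{1} (1969), 8--10.

\bibitem{Po}
P.~Pollack, \emph{Maximally elastic quadratic fields}, J. Number Theory (2025).

\bibitem{Ra}
B.~Rago, \emph{A characterization of half-factorial orders in algebraic number fields}, arXiv:2304.08099.

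\bibitem{Sk}
M.~Ska{\l}ba, \emph{On numbers with a unique representation by a binary quadratic form}, Acta Arith. \textbf{64} (1993), 59--68.

\bibitem{St}
J.-L. Steffan, \emph{Longueurs des d\'ecompositions en produits d'\'el\'ements irr\'eductibles dans un anneau de Dedekind}, J. Algebra \textbf{102} (1986), 229--236.

\bibitem{Va}
R.~J. Valenza, \emph{Elasticity of factorization in number fields}, J. Number Theory \textbf{36} (1990), 212--218.

\end{thebibliography}

\end{document}
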